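\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}

\title[Plane lattices and rational points on a cubic surface]
{Plane lattices and rational points on a cubic surface of type $\mathbf{D}_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 14G05}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Le Boudec's theorem that the cubic
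surface $x_0(x_1+x_2+x_3)^2=x_1x_2x_3$ satisfies Manin's conjecture with
Peyre's constant. The proof uses neither exponential sums nor Browning's upper
bound, and it reduces the relative error from $(\log\log B)^{-1/6}$ to
$\log\log B/\log B$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with counting rational points on the cubic surface
$V\subset\mathbb{P}^3_{\QQ}$ with equation
\[
x_0(x_1+x_2+x_3)^2=x_1x_2x_3 .
\]
Its only singular point is $(1:0:0:0)$, of type $\mathbf{D}_4$. Its six lines
together make up the locus $x_1x_2x_3=0$, and we write $U$ for their
complement. The height $H(x)$ of a rational point is $\max_i|x_i|$, computed in
coprime integer coordinates, and we put
\[
N_{U,H}(B)=\#\{x\in U(\QQ) : H(x)\le B\}.
\]
The minimal desingularization $\widetilde V$ of $V$ is split and has Picard
rank $7$. Manin's conjecture \cite{FMT} therefore predicts that
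$N_{U,H}(B)\sim c_{V,H}B(\log B)^6$, with a constant described by Peyre
\cite{Peyre} and by Batyrev and Tschinkel \cite{BT}.

The conjecture was first established for cubic surfaces with worse
singularities, for instance of type $\mathbf{E}_6$ \cite{BBD} or $\mathbf{D}_5$
\cite{BD}. The case of $V$ was proposed by Tschinkel in 2002. Working on the
universal torsor found by Hassett and Tschinkel \cite{HT}, Browning
\cite{Browning} showed that $N_{U,H}(B)$ has order of magnitude $B(\log B)^6$.
His upper bound depends on the rarity of soluble diagonal conics, which he
handles with the large sieve and with estimates for real character sums.
Le Boudec \cite{LB} then obtained the asymptotic formula, with relative error
$O((\log\log B)^{-1/6})$. He uses Browning's estimates to discard several
ranges of the variables, and treats what is left by means of exponential sums
attached to an affine congruence. We know of no other proof.

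The proof given here does not rely on any estimate from these two papers. As in
\cite{LB}, we fix seven torsor variables $t,u_1,u_2,u_3,s_1,s_2,s_3$. The other
three then describe a translate of a plane lattice, whose points we count row
by row. Apart from one explicit degenerate case, the error is
\[
O\left(\frac{B}{t^2u_1u_2u_3\,\lambda}\right),
\]
where $\lambda$ is essentially the length of a shortest vector of the lattice.
Two observations make this sufficient.

First, after averaging, the sum of this error over $t,u_1,u_2,u_3$ converges.
So only three of the variables produce logarithms, while the main term carries
six. We can thus afford a crude bound for the mean value of $1/\lambda$
(Lemma~\ref{mean}), and the solubility of conics plays no part. Second, the
same error term is valid for all sublattices. This lets us treat the
coprimality conditions by a single untruncated M\"obius inversion, except in a
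thin range where they may simply be dropped. In particular, no a priori bound
for $N_{U,H}(B)$ is required.

Several ingredients are borrowed, although we prove them again in the form we
need. The parametrization is that of \cite{HT} and \cite{Browning}, and the
homogeneous equation defining our lattice is already central in
\cite{Browning}. Lemma~\ref{count} is a variant of Davenport's principle
\cite{Davenport}. In Lemma~\ref{mean} we average over two of the $s_i$ by
extracting a square root in a congruence. This device is taken from
\cite[Lemma~9]{LB}, and the spacing argument that follows it is a simple case
of a lemma of Heath-Brown \cite[Lemma~3]{HB}. The convolution in several
variables used for the main term also follows \cite{LB}. Averages of reciprocal
lengths of shortest vectors appear as well, together with character sums and
Poisson summation, in Zhao's recent preprint \cite{Zhao} on Cayley's cubic
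surface.

We prove the following sharpened form of \cite[Theorem~1]{LB}.

\begin{theorem}\label{main}
As $B\to\infty$,
\[
N_{U,H}(B)=c_{V,H}B(\log B)^6
\left(1+O\left(\frac{\log\log B}{\log B}\right)\right),
\]
where $c_{V,H}$ is the constant predicted by Peyre, given explicitly in
\eqref{constant}.
\end{theorem}

Section~\ref{prelim} contains the tools. The parametrization is derived in
Section~\ref{torsor}, the predicted constant is computed in
Section~\ref{peyre}, and the theorem is proved in Section~\ref{proof}.

We write $\|\cdot\|$ for the maximum norm and $\omega(n)$ for the number of
distinct prime factors of $n$. For fixed $K\ge1$ and $\sigma>0$, and for all
$X\ge 2$ and $Y>0$, we shall use the standard bounds
\begin{equation}\label{standard}
K^{\omega(n)}\ll n^{\sigma},\qquad
\sum_{n\le X}\frac{K^{\omega(n)}}{n}\ll(\log X)^K,\qquad
\sum_{n\le Y}\frac1n\Big(\frac nY\Big)^{\sigma}\ll1 .
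\end{equation}

\section{Preliminaries}\label{prelim}

\subsection{Affine lattices}

The point of the first lemma is that its error term does not depend on
$\Lambda$. Single points are counted as intervals.

\begin{lemma}\label{count}
Let $\Gamma\subset\RR^2$ be a lattice of determinant $q$, and let $\bv$ be a
primitive vector of $\Gamma$ with $v_1\ne0$. Let $\mathcal S\subset[-Z,Z]^2$ be
a Borel set on which $|z_1|\le L$, and which meets every line in $O(1)$
intervals. If $\Lambda$ is a translate of a sublattice of finite index in
$\Gamma$, then
\[
\#(\Lambda\cap\mathcal S)=\frac{\area(\mathcal S)}{\det\Lambda}
+O\left(1+\frac{Z\|\bv\|}{q}+\frac{L}{|v_1|}\right).
\]
\end{lemma}

\begin{proof}
Use the coordinates $x=z_1/v_1$ and $y=(v_1z_2-v_2z_1)/q$, which divide areas
by $q$. On $\Gamma$ the coordinate $y$ is an integer, and it vanishes only at
the integer multiples of $\bv$, which has become $(1,0)$. Hence there are
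integers $a,b\ge1$ with $abq=\det\Lambda$ such that $\Lambda$ is a union of
rows $y\in y_0+b\ZZ$, in each of which $x$ runs over a translate of $a\ZZ$.

Only $O(1+Z\|\bv\|/q)$ rows meet $\mathcal S$, and each contains
$a^{-1}\int\mathbf 1_{\mathcal S}(x,y)\D x+O(1)$ points of
$\Lambda\cap\mathcal S$. The sum of these main terms is
\begin{align*}
\frac1a\int_{|x|\le L/|v_1|}\ \sum_{y\in y_0+b\ZZ}\mathbf 1_{\mathcal S}(x,y)\D x
&=\frac1a\int_{|x|\le L/|v_1|}
\left(\frac1b\int\mathbf 1_{\mathcal S}(x,y)\D y+O(1)\right)\D x\\
&=\frac{\area(\mathcal S)}{abq}+O\left(\frac{L}{|v_1|}\right).\qedhere
\end{align*}
\end{proof}

We shall apply this in planes $z_1+z_2+z_3=y$, identified with $\RR^2$ through
$(z_1,z_2)$. Any other pair of coordinates gives the same areas and
determinants, so the indices may be permuted freely. For $\bz\in\RR^3$ put
\[
h(\bz)=\max\big\{|z_1z_2z_3|,\ (z_1+z_2+z_3)^2\|\bz\|\big\},
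\]
and for $y>0$ put
\[
\mathcal D(y)=\{\bz\in\RR^3 : z_1+z_2+z_3=y,\ h(\bz)\le1\},\qquad
g(y)=\area\mathcal D(y).
\]
Since $\|\bz\|\ge y/3$ on this plane, $\mathcal D(y)$ is empty when $y^3>3$.

\begin{lemma}\label{cusp}
Let $\phi(x)=\min\{x^{-1/2},x^{-2}\}$. For $\bz\in\mathcal D(y)$ with
$z_3\neq0$,
\begin{equation}\label{thin}
\min\{|z_1|,|z_2|\}\ll\phi(|z_3|).
\end{equation}
Consequently, for each $i$ and each $x>0$, the parts of $\mathcal D(y)$ where
$|z_i|<x$ and where $|z_i|\ge x$ have areas $O(x^{1/2})$ and $O(x^{-1})$
respectively. In particular, $g(y)\ll1$.
\end{lemma}

\begin{proof}
Say $|z_1|\le|z_2|$. Then $z_1^2|z_3|\le1$, which proves \eqref{thin} when
$|z_3|\le3$. When $|z_3|>3$ we have $y\le|z_3|/2$, so
$2|z_2|\ge|y-z_3|\ge|z_3|/2$, and therefore $|z_1|\le4/z_3^2$. The bounds for
the areas follow by integrating $\phi$.
\end{proof}

\begin{lemma}\label{riemann}
Let $I=\int_0^\infty g(y)\D y$. Uniformly for $\xi>0$,
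\[
\xi\sum_{n\ge1}g(n\xi)=I+O(\xi^{1/4}).
\]
\end{lemma}

\begin{proof}
As $h$ is homogeneous of degree $3$,
\begin{equation}\label{scaling}
g(y)=y^2\area\{\bz : z_1+z_2+z_3=1,\ h(\bz)\le y^{-3}\}.
\end{equation}
Thus $g(y)/y^2$ is non-increasing. Comparing $g(n\xi)$ with the values of $g$
on the intervals of length $\xi$ on either side of $n\xi$, we get
\[
\xi\sum_{n\ge1}\Big(1-\frac1n\Big)^2g(n\xi)\ \le\ I\ \le\
\int_0^\xi g(y)\D y+\xi\sum_{n\ge1}\Big(1+\frac1n\Big)^2g(n\xi).
\]
Here $g$ is bounded and only $n\le2/\xi$ contribute. So the error in the lemma
is $O(\xi\log(2/\xi))$ if $\xi\le1$, and it is trivially $O(1)$ if $\xi>1$.
\end{proof}

\subsection{The error term}

Throughout the paper, given positive integers $u_1,u_2,u_3$ and $s_1,s_2,s_3$,
we write
\[
q_i=u_is_i^2,\qquad u=u_1u_2u_3,\qquad s=s_1s_2s_3,\qquad q=q_1q_2q_3=us^2 .
\]
When $q_1,q_2,q_3$ are pairwise coprime, the plane lattice
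\[
\Gamma(\bq)=\{\bv\in\ZZ^3 : v_1+v_2+v_3=0,\ q_i\mid v_i\text{ for }i=1,2,3\}
\]
has determinant $q$, by the Chinese remainder theorem. We then set
\[
\lambda=\lambda(\bq)=\min\big(\{q^{1/2}\}\cup
\{\|\bv\| : \bv\in\Gamma(\bq),\ v_1v_2v_3\ne0\}\big).
\]

\begin{lemma}\label{mean}
Let $K\ge1$ be fixed and let $X\ge2$. Then
\[
\sum_{u_i,s_i\le X}\frac{K^{\omega(us)}}{u\,\lambda}\ll(\log X)^{(3K^2+7)/2},
\]
where the six variables are restricted so that $q_1,q_2,q_3$ are pairwise
coprime.
\end{lemma}

\begin{proof}
It is enough to prove that, uniformly for $u_1,u_2,u_3\le X$,
\begin{equation}\label{second}
\sum_{s_1,s_2,s_3}\frac{s}{\lambda^2}\ll u^{-1/2}(\log X)^7 .
\end{equation}
Indeed, $\sum_{s_1,s_2,s_3}K^{2\omega(s)}/s\ll(\log X)^{3K^2}$ by
\eqref{standard}. The lemma then follows from the Cauchy--Schwarz inequality
and the convergence of $\sum_{u_1,u_2,u_3}K^{\omega(u)}u^{-5/4}$.

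The terms of \eqref{second} with $\lambda=q^{1/2}$ equal $1/(us)$ and
contribute $O(u^{-1}(\log X)^3)$. For the others we may assume by symmetry that
$q_3\le q_1,q_2$. A vector attaining $\lambda$ provides non-zero integers
$c_1,c_2$ with $q_i|c_i|\le\lambda\le X^5$ and
\begin{equation}\label{congruence}
u_1c_1s_1^2+u_2c_2s_2^2\equiv0\pmod{q_3}.
\end{equation}
Let $S_1,S_2$ be the powers of $2$ with $S_i\le s_i<2S_i$. Then
\begin{equation}\label{weight}
\frac{s}{\lambda^2}\le\frac{s}{q_1q_2|c_1c_2|}
\le\frac{s_3}{u_1u_2S_1S_2|c_1c_2|},\qquad
q_3\le(q_1q_2)^{1/2}\le4(u_1u_2)^{1/2}S_1S_2 .
\end{equation}
We fix $s_3,c_1,c_2,S_1,S_2$ and count the pairs $(s_1,s_2)$ that can occur.

The integers $u_1,u_2,s_1,s_2$ are units modulo $q_3$. So \eqref{congruence}
forces $e=\gcd(c_1,q_3)$ to divide $c_2$, and it determines the square of
$\rho=s_1s_2^{-1}$ modulo $q_3/e$. A unit modulo $m$ has at most
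$2^{\omega(m)+1}$ square roots. Hence $\rho$ takes at most
$2^{\omega(q_3)+1}\gcd(c_1,c_2)$ values modulo $q_3$.

If two distinct coprime pairs $(s_1,s_2)$ and $(s_1',s_2')$ give the same
$\rho$, then $s_1s_2'-s_1's_2$ is a non-zero multiple of $q_3$. The fractions
$s_1/s_2$ belonging to one value of $\rho$ are therefore at least
$q_3/(4S_2^2)$ apart. They lie between $0$ and $2S_1/S_2$, so by
\eqref{weight} their number is at most
\[
1+\frac{8S_1S_2}{q_3}\le\frac{12(u_1u_2)^{1/2}S_1S_2}{u_3s_3^2}.
\]
Multiplying by the number of values of $\rho$ and by the bound for
$s/\lambda^2$, we see that our choice of $s_3,c_1,c_2,S_1,S_2$ contributes
\[
\ll\frac{2^{\omega(u_3)}}{(u_1u_2)^{1/2}u_3}\cdot
\frac{2^{\omega(s_3)}}{s_3}\cdot\frac{\gcd(c_1,c_2)}{|c_1c_2|}
\]
to \eqref{second}. The first factor is $O(u^{-1/2})$. The second sums to
$O((\log X)^2)$. The third sums to $O((\log X)^3)$, as one sees by taking out
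the greatest common divisor. Finally there are $O((\log X)^2)$ pairs
$(S_1,S_2)$. This proves \eqref{second}.
\end{proof}

\subsection{Arithmetic functions}\label{arithmetic}

For $\bn=(t,u_1,u_2,u_3,s_1,s_2,s_3)\in\ZZ_{>0}^7$, let
\[
\ell=tus
\]
be the product of its coordinates, so that $\ell^2/q=t^2u$. We call $\bn$
\emph{admissible} if the $u_i$ are squarefree and the $q_i$ are pairwise
coprime. For squarefree $u_i$, the integer $u_is_i^2$ divides a square $m^2$ if
and only if $u_is_i\mid m$. Hence $\bn\mapsto(\ell,\bq)$ is a bijection from
the admissible tuples to the pairs formed by a positive integer $\ell$ and a
triple $\bq$ of pairwise coprime positive divisors of $\ell^2$.

We put $\theta(\bn)=0$ if $\bn$ is not admissible, and otherwise
\[
\theta(\bn)=\prod_{p\mid\ell}\theta_p,\qquad
\theta_p=\begin{cases}
(1-1/p)(1-2/p)&\text{if }p\nmid q,\\
(1-1/p)^2&\text{if }p\mid q\text{ and }p\mid\ell^2/q,\\
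1-1/p&\text{if }p\nmid\ell^2/q.
\end{cases}
\]
The function $\theta$ is multiplicative in seven variables, and
$0\le\theta\le1$.

\begin{lemma}\label{density}
If $\bn$ is admissible, the set
\[
\mathcal P(\bn)=\{\bz\in\ZZ^3 : z_1+z_2+z_3=\ell,\
\gcd(z_i,\ell^2)=q_i\text{ for }i=1,2,3\},
\]
viewed as a periodic subset of $\ZZ^2$, has density $\theta(\bn)/q$.
\end{lemma}

\begin{proof}
We may treat each prime $p\mid\ell$ separately. If $p\nmid q$, the condition is
$p\nmid z_1z_2(z_1+z_2)$, which has density $\theta_p$. Otherwise, say
$p^a\,\|\,q_1$ with $a\ge1$. We need $p^a\mid z_1$ and $p\nmid z_2$, and also
$p^{a+1}\nmid z_1$ if $p\mid\ell^2/q$. The condition $p\nmid z_3$ is then
automatic, so the density is $p^{-a}\theta_p$.
\end{proof}

The admissible tuples with $\ell=p^e$, $e\ge1$, are those with $\bq=(1,1,1)$ or
with $\bq$ a permutation of $(p^a,1,1)$, where $1\le a\le2e$. Writing $x=1/p$,
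we deduce that
\begin{equation}\label{local}
\begin{split}
\sum_{\bn:\ \ell\in\{1,p,p^2,\dots\}}\frac{\theta(\bn)}{\ell}
&=1+(1-x)\sum_{e\ge1}x^e\big(1-2x+3(2e-1)(1-x)+3\big)\\
&=1+x(4-2x)+3x(1+x)=1+\frac7p+\frac1{p^2}.
\end{split}
\end{equation}
For $\bd=(d_0,\dots,d_6)\in\ZZ_{>0}^7$ we write $d=d_0\cdots d_6$, and
$\bd\mid\bn$ means divisibility in each coordinate.

\begin{lemma}\label{convolution}
Define $\psi$ by $\theta(\bn)=\sum_{\bd\mid\bn}\psi(\bd)$. Then
\[
\sum_{\bd}\frac{|\psi(\bd)|}{d^{3/4}}<\infty,\qquad
\sum_{\bd}\frac{\psi(\bd)}{d}
=\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big).
\]
\end{lemma}

\begin{proof}
The function $\psi$ is the convolution of $\theta$ with
$\mu(d_0)\cdots\mu(d_6)$, so it is multiplicative. If $d$ is a power of $p$
then $|\psi(\bd)|\le2^7$, and if $d=p$ then $\psi(\bd)=\theta(\bd)-1\ll1/p$.
The Euler factors of the first series are therefore $1+O(p^{-3/2})$. Those of
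the second are $(1-1/p)^7$ times the sum \eqref{local}.
\end{proof}

\section{The universal torsor}\label{torsor}

For admissible $\bn$, let
\[
N(\bn)=\#\{\bz\in\mathcal P(\bn) : z_1z_2z_3\ne0,\ h(\bz)\le Bq\}.
\]

\begin{lemma}\label{param}
We have $N_{U,H}(B)=\sum_{\bn}N(\bn)$, the sum being over admissible tuples.
\end{lemma}

\begin{proof}
On $U$ we have $x_1x_2x_3\ne0$, and hence $x_1+x_2+x_3\ne0$. So the map
\[
\bz\longmapsto(z_1z_2z_3:\ell^2z_1:\ell^2z_2:\ell^2z_3),\qquad
\ell=z_1+z_2+z_3,
\]
is a bijection from the primitive vectors $\bz\in\ZZ_{\ne0}^3$ with $\ell>0$
onto $U(\QQ)$.

For any $\bz\in\ZZ_{\ne0}^3$ with $\ell>0$, put $q_i=\gcd(z_i,\ell^2)$. A prime
divides all the $z_i$ if and only if it divides $\ell$ and two of them. Thus
$\bz$ is primitive if and only if the $q_i$ are pairwise coprime. In that case
the four coordinates above have greatest common divisor
$\gcd(z_1z_2z_3,\ell^2)=q$, and the height of the point is $h(\bz)/q$. It
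remains to sort the vectors $\bz$ according to $(\ell,\bq)$, using the
bijection of Section~\ref{arithmetic}.
\end{proof}

With $z_i=q_iy_i$, the relation $z_1+z_2+z_3=\ell$ reads
\[
u_1s_1^2y_1+u_2s_2^2y_2+u_3s_3^2y_3=t\,u_1u_2u_3s_1s_2s_3 .
\]
This is the equation of the universal torsor in \cite{HT} and \cite{Browning}.
We shall need nothing about it beyond Lemma~\ref{param}.

\section{Calculation of Peyre's constant}\label{peyre}

Since $\widetilde V$ is split, the constant predicted in \cite{Peyre, BT} is
\[
c_{V,H}=\alpha(\widetilde V)\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^7\omega_p .
\]
By \cite[Theorem~1.3 and Table~1]{DJT}, the constant $\alpha$ of a split
generalized del Pezzo surface of degree $3$ is $1/120$ divided by the order of
the Weyl group generated by its $(-2)$-curves. The Weyl group of $\mathbf{D}_4$
has order $192$, so $\alpha(\widetilde V)=1/23040$.

In the affine chart $x_1+x_2+x_3=1$ the surface is the graph $x_0=x_1x_2x_3$,
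and its Leray form is $\mathrm{d}x_1\D x_2$. The complement of the chart has
measure zero, so the local density at a place $\nu$ is
\[
\omega_\nu=\int_{\QQ_\nu^2}\frac{\mathrm{d}x_1\D x_2}
{\max\{|x_1x_2x_3|_\nu,|x_1|_\nu,|x_2|_\nu,|x_3|_\nu\}},\qquad x_3=1-x_1-x_2 .
\]
At the real place the denominator is $h(x_1,x_2,x_3)$. Integrating
\eqref{scaling} over $y$ gives
\begin{equation}\label{real}
I=\int_{\RR^2}\int_0^{h(x_1,x_2,x_3)^{-1/3}}y^2\D y\D x_1\D x_2
=\frac{\omega_\infty}{3}.
\end{equation}

At a prime $p$ we have $\max_{1\le i\le3}|x_i|_p=p^e$ for some $e\ge0$. Put
$\ell=p^e$, $z_i=\ell x_i\in\ZZ_p$ and $q_i=\gcd(z_i,\ell^2)$, and let $\bn$ be
the corresponding admissible tuple. The denominator equals $\ell^3/q$, and
$\mathrm{d}x_1\D x_2=\ell^2\D z_1\D z_2$. By Lemma~\ref{density}, the vectors
$\bz$ belonging to $\bn$ have measure $\theta(\bn)/q$, so they contribute
$\theta(\bn)/\ell$. Hence $\omega_p$ is the sum \eqref{local}, and
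\begin{equation}\label{constant}
c_{V,H}=\frac{\omega_\infty}{23040}
\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big).
\end{equation}

\section{Proof of the main theorem}\label{proof}

\subsection{Setting up}

Let $B$ be large. To each $\bn\in\ZZ_{>0}^7$ we attach the quantities
\[
R=(Bq)^{1/3},\qquad Z=\frac{R^3}{\ell^2}=\frac{B}{t^2u},\qquad
\delta=\max_{1\le i\le3}\ \min\Big\{\frac{q_i}{R},\frac{R}{q_i}\Big\}^{1/2}\le1 .
\]
Note that $R^2/q=B/R$. Let $\chi=1$ if $q_1,q_2,q_3\le R$, and $\chi=0$
otherwise. None of $R$, $\delta$ and $\chi$ depends on $t$. Our approximation
to $N(\bn)$ will be
\[
M(\bn)=\theta(\bn)\,\chi\,\frac BR\,g\Big(\frac\ell R\Big).
\]
A multiple $z_i$ of $q_i$ is non-zero exactly when $|z_i|\ge q_i$. So for
admissible $\bn$ we have $N(\bn)=\#(\mathcal P(\bn)\cap\mathcal S)$, where
\[
\mathcal S=\{\bz\in R\,\mathcal D(\ell/R) : |z_i|\ge q_i\text{ for }i=1,2,3\}.
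\]
Since $(\ell/R)^3=t^3u^2s/B$, both $N(\bn)$ and $M(\bn)$ vanish unless
\begin{equation}\label{range}
t^3u^2s\le3B .
\end{equation}
We denote by $\mathcal A$ the set of admissible tuples satisfying
\eqref{range}.

\subsection{Application of Lemma~\ref{count}}

\begin{lemma}\label{pointwise}
For $\bn\in\mathcal A$, we have the two bounds
\begin{align}
N(\bn)-M(\bn)&\ll\frac Z\lambda+\frac BR,\label{crude}\\
N(\bn)-M(\bn)&\ll8^{\omega(\ell)}\Big(\frac Z\lambda+\delta\,\frac BR\Big).
\label{fine}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for any translate $\Lambda$ of a sublattice of finite index
in $\Gamma(\bq)$ lying in the plane $z_1+z_2+z_3=\ell$,
\begin{equation}\label{uniform}
\#(\Lambda\cap\mathcal S)=\frac{\area(\mathcal S)}{\det\Lambda}
+O\Big(\frac Z\lambda+\delta\,\frac BR\Big).
\end{equation}
In this plane $\mathcal S$ is defined by the polynomial inequalities
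$(z_1z_2z_3)^2\le R^6$ and $q_i^2\le z_i^2\le Z^2$, so it meets every line in
$O(1)$ intervals. By Minkowski's convex body theorem, $\Gamma(\bq)$ has a
primitive vector $\bv$ with $|v_1|,|v_2|\le q^{1/2}$, and hence
$\|\bv\|\le2q^{1/2}$. Moreover \eqref{range} gives $Z\ge\ell/3\ge q^{1/2}/3$.
The first two error terms in Lemma~\ref{count} are therefore
$\ll Z/q^{1/2}\le Z/\lambda$. For the third there are two cases.

If $v_1v_2v_3\ne0$, permute the indices so that $|v_1|=\|\bv\|\ge\lambda$, and
take $L=Z$. Then $L/|v_1|\le Z/\lambda$.

Otherwise we may assume that $v_3=0$, so that $|v_1|=|v_2|\ge q_1q_2$. Apply
Lemma~\ref{count} to the part of $\mathcal S$ where $|z_1|\le|z_2|$. As
$|z_3|\ge q_3$ and $\phi$ is decreasing, \eqref{thin} allows us to take
$L\ll R\,\phi(q_3/R)$. Thus
\[
\frac{L}{|v_1|}\ll\frac{R^2}{q}\cdot\frac{q_3}{R}\,\phi\Big(\frac{q_3}{R}\Big)
\le\delta\,\frac BR .
\]
The part where $|z_2|<|z_1|$ is treated in the same way, with the indices $1$
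and $2$ exchanged. This proves \eqref{uniform}.

Next we apply Lemma~\ref{cusp} with $x=q_i/R$. If $\chi=1$ it bounds the area
removed from $R\,\mathcal D(\ell/R)$ to form $\mathcal S$, and if $\chi=0$ it
bounds the area that remains. In both cases,
\begin{equation}\label{areaS}
\frac{\area(\mathcal S)}{q}
=\frac BR\Big(\chi\,g\Big(\frac\ell R\Big)+O(\delta)\Big).
\end{equation}
The set $\mathcal P(\bn)$ is contained in a translate of $\Gamma(\bq)$. Since
$g$, $\theta$ and $\delta$ are bounded, \eqref{uniform} and \eqref{areaS} show
that $N(\bn)$ and $M(\bn)$ are both $O(Z/\lambda+B/R)$. This gives
\eqref{crude}.

Finally, by M\"obius inversion,
\[
\mathbf 1_{\mathcal P(\bn)}
=\sum_{\bk:\ k_i\mid\ell^2/q_i}\mu(k_1)\mu(k_2)\mu(k_3)\,\mathbf 1_{\Lambda_{\bk}},
\]
where $\Lambda_{\bk}$ is the set of $\bz\in\ZZ^3$ with $z_1+z_2+z_3=\ell$ and
$k_iq_i\mid z_i$ for all $i$. There are at most $8^{\omega(\ell)}$ non-zero
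terms, and \eqref{uniform} applies to each non-empty $\Lambda_{\bk}$. When
these estimates are added up, the coefficient of $\area(\mathcal S)$ is the
density of $\mathcal P(\bn)$, which is $\theta(\bn)/q$ by Lemma~\ref{density}.
Together with \eqref{areaS}, this gives \eqref{fine}.
\end{proof}

\subsection{Summation of the error terms}

\begin{lemma}\label{errors}
We have
\[
\sum_{\bn\in\mathcal A}|N(\bn)-M(\bn)|\ll B(\log B)^5\log\log B .
\]
\end{lemma}

\begin{proof}
Put $\mathcal L=(\log B)^{200}$. For the tuples with $t>\mathcal L$ and
$\delta<1/\mathcal L$ we use \eqref{fine}. Recall that $Z=B/(t^2u)$ and
$R\gg\ell$. By Lemma~\ref{mean} with $K=8$ and $X=3B$, and by
\eqref{standard}, these tuples contribute
\[
\ll B(\log B)^{100}\sum_{t>\mathcal L}\frac{8^{\omega(t)}}{t^2}
+\frac B{\mathcal L}\sum_{\bn\in\mathcal A}\frac{8^{\omega(\ell)}}{\ell}
\ll\frac{B(\log B)^{100}}{\mathcal L^{1/2}}+\frac{B(\log B)^{56}}{\mathcal L}
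\ll B .
\]

For the remaining tuples we use \eqref{crude}. By Lemma~\ref{mean} with $K=1$,
the sum of $Z/\lambda$ over all of $\mathcal A$ is $O(B(\log B)^5)$. We are
left with the sum of
\[
\frac BR=\frac{B}{tus}\Big(\frac{t^3u^2s}{B}\Big)^{1/3}.
\]
By the last bound in \eqref{standard}, its sum over any one of the seven
variables, subject to \eqref{range}, is $O(B)$ divided by the product of the
other six.

If $t\le\mathcal L$, we sum over $s_3$ in this way, and the sum over $t$ then
gives a factor $O(\log\mathcal L)$. If $\delta\ge1/\mathcal L$, we sum over $t$
in this way. In this case $\mathcal L^{-2}\le q_i/R\le\mathcal L^2$ for some
$i$. When the other five variables are fixed, $q_i/R$ is proportional to
$s_i^{4/3}$. So $s_i$ lies in an interval of the form $[Y,\mathcal L^3Y]$, and
the sum over $s_i$ gives a factor $O(\log\mathcal L)$. In either case the five
remaining variables give $O((\log B)^5)$, and
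$\log\mathcal L\ll\log\log B$.
\end{proof}

\subsection{Summation of the main terms}

With $\psi$ as in Lemma~\ref{convolution}, we have
\begin{equation}\label{expand}
\sum_{\bn\in\mathcal A}M(\bn)=\sum_{\bd}\psi(\bd)\,\Sigma(\bd),\qquad
\Sigma(\bd)=\sum_{\substack{\bn\in\ZZ_{>0}^7\\ \bd\mid\bn}}
\chi\,\frac BR\,g\Big(\frac\ell R\Big).
\end{equation}
On $\RR^6$, with coordinates $(a_1,a_2,a_3,b_1,b_2,b_3)$, consider the linear
forms
\[
f_0=\sum_{j=1}^3(2a_j+b_j),\qquad
f_i=3(a_i+2b_i)-\sum_{j=1}^3(a_j+2b_j)\quad(i=1,2,3).
\]
At the point with $a_j=\log u_j$ and $b_j=\log s_j$, they take the values
$\log(u^2s)$ and $\log(q_i^3/q)$. Let $\Pi\subset\RR_{\ge0}^6$ be the polytope
on which $f_0,f_1,f_2,f_3\le1$.

\begin{lemma}\label{sigma}
Uniformly in $\bd$,
\[
\Sigma(\bd)=\frac{I\vol(\Pi)}{d}\,B(\log B)^6
+O\Big(\frac{B(\log B)^5}{d^{3/4}}\Big).
\]
\end{lemma}

\begin{proof}
Write $\bn=(d_0m_0,\dots,d_6m_6)$. We sum over $m_0$ by Lemma~\ref{riemann},
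with $\xi=d_0us/R=d_0(u^2s/B)^{1/3}$. This gives
\[
\Sigma(\bd)=\frac Bd\sum_{(m_1,\dots,m_6)\in\mathcal M}\frac1{m_1\cdots m_6}
\left(I+O\Big(d^{1/4}\Big(\frac{u^2s}{B}\Big)^{1/12}\Big)\right),
\]
where $\mathcal M$ is defined by $u^2s\le3B$ and $q_i^3/q\le B$ for $i=1,2,3$.
Summing first over $m_6$ by the last bound in \eqref{standard}, we see that the
error term contributes $O(d^{-3/4}B(\log B)^5)$.

For the main term, let $\gamma_m=\sum_{1\le k\le m}1/k$, with $\gamma_0=0$. The
boxes $\prod_{j=1}^6[\gamma_{m_j-1},\gamma_{m_j})$ tile $\RR_{\ge0}^6$. Each
has volume $1/(m_1\cdots m_6)$ and lies within distance $O(\log2d)$ of the
point $(\log d_jm_j)_{1\le j\le6}$. So, for some absolute constant $C$, the
union of the boxes indexed by $\mathcal M$ is contained in
$(\log B+C\log2d)\Pi$. It also contains $(\log B-C\log2d)\Pi$ whenever this
dilation factor is positive. Therefore
\[
\sum_{(m_1,\dots,m_6)\in\mathcal M}\frac1{m_1\cdots m_6}
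=\vol(\Pi)(\log B)^6+O\big((\log B)^5(\log2d)^6\big).
\]
Since $(\log2d)^6\ll d^{1/4}$, the lemma follows.
\end{proof}

\subsection{Conclusion}

It remains to find the volume of $\Pi$. The simplex
$\Delta\subset\RR_{\ge0}^6$ defined by $f_0\le1$ has volume $1/(2^3\cdot6!)$.
On $\Delta$ we have $f_i+f_j\le2f_0\le2$ for $1\le i<j\le3$. So $\Pi$ is
obtained from $\Delta$ by removing three disjoint pieces $\{f_i>1\}$, which
have the same volume by symmetry.

At the seven vertices of $\Delta$, the form $f_1$ takes the values
\[
4,\quad1,\quad0,\quad-\tfrac12,\quad-\tfrac12,\quad-2,\quad-2 .
\]
Hence $\Delta\cap\{f_1\ge1\}$ is the simplex obtained by scaling the six edges
issuing from the first vertex by the factors
$1,\frac34,\frac23,\frac23,\frac12,\frac12$. Their product is $1/12$, and so
\[
\vol(\Pi)=\frac1{2^3\cdot6!}\Big(1-\frac3{12}\Big)=\frac1{7680}.
\]
By \eqref{real}, we get $I\vol(\Pi)=\omega_\infty/23040$.

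We now insert Lemma~\ref{sigma} into \eqref{expand} and sum over $\bd$ by
Lemma~\ref{convolution}. In view of \eqref{constant}, the result is
\[
\sum_{\bn\in\mathcal A}M(\bn)=c_{V,H}B(\log B)^6+O\big(B(\log B)^5\big).
\]
Theorem~\ref{main} follows from this and from Lemmas~\ref{param}
and~\ref{errors}. \qed

\end{document}
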